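\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ZZ{{\mathbb Z}}
\def\GG{{\mathbf G}}
\def\PP{{\mathbf P}}
\def\FF{{\mathbf F}}
\def\OO{\mathcal{O}}
\def\Q{\mathcal{Q}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Koszul modules in positive characteristic]{Koszul modules in positive characteristic and the Chow form of the Grassmannian of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
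We determine in every characteristic $p>0$ the optimal vanishing degree for Koszul modules of finite length. If $\dim V=n$ and $m$ is the least integer $\geq n-2$ having a single non-zero digit in base $p$, then such a module $W(V,K)$ is zero in degree $m-1$, while its component of degree $m-2$ is non-zero for every $K$ of the minimal dimension $2n-3$. We then compute over the integers the determinant of the Koszul differential which cuts out the Chow form of the Grassmannian of lines. In the last section we deduce a sharp bound for the class of the nilpotent metabelian quotients of a group with vanishing resonance.
\end{abstract}

\maketitle

Koszul modules are linearized Alexander invariants. Their applications, from Chen ranks of groups to syzygies of canonical curves, rest on knowing the degree in which a Koszul module of finite length becomes zero. In characteristic zero this degree is known. The aim of this paper is to find it in all remaining characteristics.

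We recall the definition. Let $V$ be a free module of rank $n\geq 4$ over a commutative ring, set $S:=\Sym V$ and let $K\subseteq \bigwedge^2V$ be a submodule. The \emph{Koszul module} of the pair $(V,K)$ is the graded $S$-module
$$W(V,K):=\Coker\Bigl\{\bigwedge^3V\otimes S(-1)\longrightarrow \Bigl(\bigwedge^2V/K\Bigr)\otimes S\Bigr\},$$
where the map is induced by the Koszul differential. It is generated in degree zero, so once a component $W_q(V,K)$ vanishes, all later ones do. Over a field $k$, one says that the \emph{resonance} of $(V,K)$ \emph{vanishes} if $K^{\perp}\otimes \bar k\subseteq \bigwedge^2V^{\vee}\otimes \bar k$ contains no non-zero decomposable form $a\wedge b$. This holds precisely when $W(V,K)$ has finite length \cite{PS2}, and it forces $\dim K\geq 2n-3$.

Papadima and Suciu \cite{PS2} asked for an effective vanishing bound under this hypothesis. Aprodu, Farkas, Papadima, Raicu and Weyman proved the optimal statement $W_{n-3}(V,K)=0$ in characteristic zero \cite{AFPRW2} and in characteristic $p\geq n-2$ \cite[Theorem 1.3]{AFPRW1}. For smaller $p$ that statement can fail. The best result so far is due to Raicu and VandeBogert \cite[Theorem 7.1]{RV}, see also the survey \cite{F}. They show that $W_{2n-7}(V,K)=0$ in all characteristics, and that this bound is attained when $n-3$ is a power of $p$.

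To state the answer for all $n$ and $p$, we set
$$m_p(n):=\min\bigl\{ap^e:\ 1\leq a\leq p-1,\ e\geq 0,\ ap^e\geq n-2\bigr\}.$$

\begin{theorem}\label{main}
Let $V$ be a vector space of dimension $n\geq 4$ over a field of characteristic $p>0$, let $K\subseteq \bigwedge^2V$ be a subspace and set $m:=m_p(n)$.
\begin{enumerate}
\item If the resonance of $(V,K)$ vanishes, then $W_q(V,K)=0$ for all $q\geq m-1$.
\item If $\dim K\leq 2n-3$, then $W_{m-2}(V,K)\neq 0$.
\end{enumerate}
\end{theorem}

Subspaces of dimension $2n-3$ with vanishing resonance exist over every field (Example \ref{standard}), so the bound is sharp for every $n$ and $p$. For such subspaces the last non-zero degree of $W(V,K)$ does not depend on $K$. In particular, the characteristic zero theorem remains true in characteristic $p$ if and only if $n-2$ has a single non-zero digit in base $p$. The first values of the optimal bound $m_p(n)-1$ are as follows:
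$$\begin{array}{c|ccccccccc}
n&4&5&6&7&8&9&10&11&12\\ \hline
n-3&1&2&3&4&5&6&7&8&9\\
p=2&1&3&3&7&7&7&7&15&15\\
p=3&1&2&5&5&5&8&8&8&17\\
p=5&1&2&3&4&9&9&9&9&9\\
2n-7&1&3&5&7&9&11&13&15&17
\end{array}$$

\vskip 3pt
In degree $n-3$ the failure can be measured exactly. A tuple $\kappa=(\kappa_1,\ldots,\kappa_{2n-3})$ of elements of $\bigwedge^2V$ induces a Koszul differential
$$\Phi(\kappa):S_{n-3}^{\oplus (2n-3)}\longrightarrow W_{n-3}(V,0),\qquad (f_i)\mapsto \sum \kappa_i\otimes f_i,$$
between free modules of the same rank. Over $\mathbb C$ its degeneracy divisor is $n-2$ times the Chow divisor of the Grassmannian $\GG$ of rank two quotients of $V$, see \cite[Theorem 3.4]{AFRW}. Take $V=\ZZ^n$ and let $\Ch(\kappa)$ be the Chow form of $\GG$, normalized to be a primitive polynomial with integer coefficients.

\begin{theorem}\label{det}
One has $\det \Phi=\pm\, c_n\cdot \Ch^{\,n-2}$, where
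$$c_n:=\prod_{s=1}^{\lfloor \frac{n-3}{2}\rfloor}\Bigl(\frac{n-2-s}{s}\Bigr)^{e_s},\qquad e_s:=\frac{n-2-2s}{n-1}\binom{2s}{s+1}\binom{2n-4-2s}{n-1-s}.$$
\end{theorem}

For instance $c_5=2$, $c_6=3^6$, $c_7=2^{46}3^{10}$ and $c_8=2^{64}5^{120}$. When $p^2>n-3$, the exponent of $p$ in $c_n$ equals $\dim W_{n-3}(V,K)$ for every $K$ of dimension $2n-3$ with vanishing resonance (Corollary \ref{dimension}). We do not determine the whole Hilbert function of $W(V,K)$ in small characteristic.

\vskip 3pt
Our last result concerns groups. Let $\pi$ be a finitely generated group with abelianization $V\cong \ZZ^n$ and lower central series $\Gamma_i\pi$. Denote by $K$ the kernel of the commutator map $\bigwedge^2V\rightarrow \Gamma_2\pi/\Gamma_3\pi$. If the resonance of $(V,K)$ vanishes over $\mathbb C$, the Chen ranks of $\pi$ vanish in degrees greater than $n-2$ by \cite{AFPRW2}. Theorem \ref{main} accounts for the torsion as well.

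\begin{theorem}\label{groups}
Let $n\geq 4$ and set $m(n):=\max_p m_p(n)$. If the resonance of $(V,K)$ vanishes modulo every prime, then each nilpotent metabelian quotient of $\pi$ has class at most $m(n)$. The group
$$\pi_n:=\Bigl\langle g_1,\ldots,g_n\ \Big|\ \prod_{i<j,\ i+j=k}[g_i,g_j]=1\ \mbox{ for } 3\leq k\leq 2n-1\Bigr\rangle,$$
with the factors taken in any order, satisfies this hypothesis, and $\pi_n/\pi_n''$ is nilpotent of class exactly $m(n)$.
\end{theorem}

As in \cite{AFPRW1} and \cite{AFPRW2}, the proofs take place on $\GG$, where $W_q(V,K)$ is a quotient of the space of sections of $\Sym^q\Q(1)$ and $\Q$ is the tautological quotient bundle. One half of the cohomological vanishing needed for $W_{n-3}(V,K)=0$ holds for $\Sym^{n-3}\Q$ in any characteristic. The other half holds for the divided power $D^{n-3}\Q$. These two bundles are isomorphic when $n-2$ has one non-zero digit, and comparing them in general leads to Theorem \ref{det}. To produce non-zero elements of $W(V,K)$, we map $\Sym^q\Q$ to a line bundle of smaller degree than is possible in characteristic zero, and then apply the residue theorem on a curve section of $\GG$.

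\vskip 3pt
\noindent {\bf Structure of the paper.} Section 1 translates Koszul modules into statements about vector bundles on $\GG$. The two parts of Theorem \ref{main} are proved in Sections 2 and 3 respectively. Section 4 contains the proof of Theorem \ref{det}, and Section 5 that of Theorem \ref{groups}.

\section{Koszul modules and bundles on the Grassmannian}

This section recalls the set-up of \cite{AFPRW1} and \cite{AFPRW2}. We include proofs, since we need it over an arbitrary Noetherian ring $R$. Let $V$ be a free $R$-module of rank $n$. The Grassmannian $\GG$ of rank two quotients $V\otimes \OO_{\GG}\rightarrow \Q$ is smooth of relative dimension $2n-4$. We write $\OO(1):=\det \Q$, so that $\omega_{\GG}\cong \OO(-n)$. Elements of $V$ are sections of $\Q$, and elements of $\bigwedge^2V$ are sections of $\OO(1)$.

Over a field, the resonance of $(V,K)$ vanishes if and only if $K$ generates $\OO(1)$. The formation of $W(V,K)$ commutes with base change, provided $K$ is replaced by its image. We call a sheaf \emph{acyclic} if all its cohomology groups, including $H^0$, are zero.

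\begin{example}\label{standard}
Let $v_1,\ldots,v_n$ be a basis of $V$ and let $K_n$ be spanned by the $2n-3$ elements
$$\sum_{i<j,\ i+j=k} v_i\wedge v_j,\qquad 3\leq k\leq 2n-1.$$
These sections have no common zero over any field. Indeed, represent a point of $\GG$ by a $2\times n$ matrix in echelon form with pivots in columns $i<j$. The minor in columns $i'<j'$ vanishes unless $i'\geq i$ and $j'\geq j$. Hence the sum with $k=i+j$ has exactly one non-zero term.
\end{example}

\begin{lemma}\label{coh}
Let $q\geq 0$.
\begin{enumerate}
\item The bundle $\Sym^q\Q(-i)$ is acyclic for $1\leq i\leq n-2$.
\item The bundles $\Sym^q\Q$ and $\Sym^q\Q(1)$ have no higher cohomology. Their modules of sections are $S_q$ and $W_q(V,0)$, both of which are free, and
\begin{equation}\label{coker}
W_q(V,K)=\Coker\bigl\{K\otimes H^0(\GG,\Sym^q\Q)\longrightarrow H^0(\GG,\Sym^q\Q(1))\bigr\}.
\end{equation}
\end{enumerate}
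\end{lemma}

\begin{proof}
Let $\PP:=\operatorname{Proj}S$, with tautological sequence $0\rightarrow M\rightarrow V\otimes \OO_{\PP}\rightarrow L\rightarrow 0$. Let $\FF$ be the variety of flags of quotients $V\rightarrow \Q\rightarrow L$. It is a $\PP^1$-bundle over $\GG$. It is also the $\PP^{n-2}$-bundle $\rho:\FF\rightarrow \PP$ of rank one quotients of $M$, with tautological quotient $N:=\Ker\{\Q\rightarrow L\}$. Since $\det \Q=N\otimes L$, we have
$$H^{\bullet}(\GG,\Sym^q\Q(i))=H^{\bullet}(\FF,L^{q+i}\otimes N^{i}).$$
Now $R\rho_*N^{-i}=0$ for $1\leq i\leq n-2$, which gives (1).

For $i=0$ we obtain $H^{\bullet}(\PP,L^q)=S_q$. For $i=1$ we obtain $H^{\bullet}(\PP,M\otimes L^{q+1})$, which is the free module $\Ker\{V\otimes S_{q+1}\rightarrow S_{q+2}\}$ placed in degree zero. Under these identifications, multiplication of sections sends $(v\wedge w)\otimes f$ to $v\otimes wf-w\otimes vf$. Statement (2) follows from the exactness of the Koszul complex of $S$.
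\end{proof}

From now on we write $r:=n-3$, and we denote by $D^r\Q:=(\Sym^r\Q^{\vee})^{\vee}$ the divided power.

\begin{lemma}\label{dual}
The bundle $D^r\Q(-i)$ is acyclic for $n-1\leq i\leq 2n-4$.
\end{lemma}

\begin{proof}
By cohomology and base change we may work over a field. As $\Q^{\vee}\cong \Q(-1)$, the Serre dual of $D^r\Q(-i)$ is
$$\Sym^r\Q(i-r-n)=\Sym^r\Q(i-2n+3).$$
In the given range $1\leq 2n-3-i\leq n-2$, so Lemma \ref{coh} applies.
\end{proof}

\section{Divided powers and the vanishing theorem}

We first compare symmetric and divided powers in rank two. In terms of a basis $x,y$ of $\ZZ^2$, the natural map $D^r\ZZ^2\rightarrow \Sym^r\ZZ^2$ is given by
\begin{equation}\label{mu}
\mu\bigl(x^{(r-i)}y^{(i)}\bigr)=\binom{r}{i}x^{r-i}y^i.
\end{equation}
Let $N_r$ be the least common multiple of the numbers $\binom{r}{i}$ for $0\leq i\leq r$. Then $\nu:=N_r\,\mu^{-1}$ is defined over $\ZZ$. It is $GL_2$-equivariant, because this can be checked over $\mathbb Q$. We therefore have morphisms of bundles
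$$\Sym^r\Q\stackrel{\nu}\longrightarrow D^r\Q\stackrel{\mu}\longrightarrow \Sym^r\Q$$
whose composition is multiplication by $N_r$.

\begin{proposition}\label{ann}
Suppose that $K\subseteq \bigwedge^2V$ generates $\OO(1)$ on $\GG$. Then $N_{n-3}$ annihilates $W_{n-3}(V,K)$.
\end{proposition}

\begin{proof}
Choose a free module $F$ of finite rank mapping onto $K$. The surjection $F\otimes \OO_{\GG}\rightarrow \OO(1)$ defines an exact Koszul complex $\K$ with terms
$$\K^{-i}:=\bigwedge^iF\otimes \OO(1-i).$$
Let $\K'\subseteq \K$ be the subcomplex formed by the terms with $i\leq n-1$, and set $\K'':=\K/\K'$. For every coherent sheaf $\F$ the complex $\K\otimes \F$ is exact, hence
\begin{equation}\label{halves}
\mathbb H^j(\K'\otimes \F)\cong \mathbb H^{j-1}(\K''\otimes \F)\quad \mbox{ for all } j.
\end{equation}

Take first $\F=\Sym^r\Q$. By Lemma \ref{coh}, the terms of $\K'\otimes \F$ with $2\leq i\leq n-1$ are acyclic, and
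\begin{equation}\label{twoterm}
R\Gamma(\K'\otimes \Sym^r\Q)\cong\bigl[F\otimes S_r\longrightarrow W_r(V,0)\bigr],
\end{equation}
placed in degrees $-1$ and $0$. Thus $\mathbb H^0(\K'\otimes \Sym^r\Q)=W_r(V,K)$.

Take next $\F=D^r\Q$. By Lemma \ref{dual}, the terms of $\K''\otimes \F$ with $n\leq i\leq 2n-3$ are acyclic. A term with $i\geq 2n-2$ contributes to hypercohomology only in degrees at most $2n-4-i\leq -2$. From (\ref{halves}) we obtain $\mathbb H^0(\K'\otimes D^r\Q)=0$. Multiplication by $N_r$ on $W_r(V,K)$ factors through this group, so it is zero.
\end{proof}

\noindent \emph{Proof of Theorem \ref{main} (1).} Choose a vector space $V'$ of dimension $m+2\geq n$ with a surjection $V'\rightarrow V$, and let $K'\subseteq \bigwedge^2V'$ be the preimage of $K$. The annihilator of $K'$ equals $K^{\perp}$, viewed inside $\bigwedge^2(V')^{\vee}$. Pulling back a skew form along a surjection does not change its rank, so the resonance of $(V',K')$ vanishes. By Proposition \ref{ann}, the integer $N_{m-1}$ annihilates $W_{m-1}(V',K')$.

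Write $m=ap^e$ with $1\leq a\leq p-1$. The base $p$ digits of $m-1$ are $a-1,p-1,\ldots,p-1$. By Lucas's theorem none of the numbers $\binom{m-1}{i}$ with $0\leq i\leq m-1$ is divisible by $p$. Hence $N_{m-1}$ is invertible and $W_{m-1}(V',K')=0$. The module $W(V,K)$ is a quotient of $W(V',K')$ and is generated in degree zero, so it vanishes in all degrees $q\geq m-1$. \hfill $\Box$

\section{Non-vanishing via residues}

In this section the ground field is algebraically closed of characteristic $p>0$. Let $\ell$ be the largest integer $\leq n-3$ having one non-zero digit in base $p$. Write $\ell=bu$, where $1\leq b\leq p-1$ and $u\geq 1$ is a power of $p$. The next integer with one non-zero digit is $(b+1)u$, so that $m_p(n)=\ell+u$. We set
$$q:=m_p(n)-2=(u-1)+(\ell-1).$$

Our first lemma is a geometric form of the classical homomorphisms between Weyl modules for $GL_2$ in characteristic $p$, see \cite{CP}.

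\begin{lemma}\label{coefficient}
Let $x,y\in V$ be linearly independent. There exists a morphism of sheaves $\gamma:\Sym^q\Q\rightarrow \OO(\ell-1)$ on $\GG$ such that
$$\gamma\bigl(x^{u-1}y^{\ell-1}\bigr)=(x\wedge y)^{\ell-1}.$$
\end{lemma}

\begin{proof}
Let $U\subseteq \GG$ be the open set where the section $x$ of $\Q$ is non-zero. Its complement is the Grassmannian of rank two quotients of $V/\langle x\rangle$, which has codimension two. Locally on $U$ we complete $x$ to a frame $x,z$ of $\Q$ and define
$$\gamma\Bigl(\sum_{j=0}^q f_j\,x^{q-j}z^j\Bigr):=f_{\ell-1}\,(x\wedge z)^{\ell-1}.$$

We claim that this does not depend on $z$. Let $x,z'$ be another frame and write $z=\alpha z'+\beta x$, so that $x\wedge z=\alpha\, x\wedge z'$. The coefficient of $x^{u-1}(z')^{\ell-1}$ in the same section equals
$$\alpha^{\ell-1}\sum_{j=\ell-1}^{q}\binom{j}{\ell-1}\beta^{j-\ell+1}f_j.$$
For $\ell\leq j\leq q=\ell+u-2$, the remainder of $j$ modulo $u$ is at most $u-2$, whereas that of $\ell-1$ is $u-1$. Lucas's theorem gives $\binom{j}{\ell-1}\equiv 0 \pmod p$. Only the term $j=\ell-1$ survives, which proves the claim.

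Thus $\gamma$ is defined on $U$. It extends to $\GG$, because $\GG$ is smooth and $\GG-U$ has codimension two. The stated formula is obtained by taking $z=y$ on the dense open set where $x\wedge y\neq 0$.
\end{proof}

We shall also use the following consequence of the residue theorem, in the spirit of the Euler--Jacobi formula.

\begin{lemma}\label{residue}
Let $X\subseteq \PP^N$ be a smooth irreducible projective variety of dimension $d\geq 1$ and let $0\neq h\in H^0(X,\omega_X(d+1))$. Then
$$h\notin \sum_{i=0}^d\kappa_i\cdot H^0(X,\omega_X(d))$$
for a Zariski dense set of tuples $(\kappa_0,\ldots,\kappa_d)$ of linear forms.
\end{lemma}

\begin{proof}
Choose $\kappa_1,\ldots,\kappa_d$ general. By Bertini's theorem, $\kappa_1,\ldots,\kappa_{d-1}$ cut out a smooth curve $C\subseteq X$, on which $\kappa_d$ has simple zeros $z_1,\ldots,z_{\delta}$. Moreover $h$ vanishes at none of these points. Adjunction identifies $\omega_X(d-1)_{|C}$ with $\omega_C$. For a linear form $\kappa_0$ vanishing at none of the $z_j$, we define a functional on $H^0(X,\omega_X(d+1))$ by
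$$\lambda(f):=\sum_{j=1}^{\delta}\Res_{z_j}\frac{f_{|C}}{\kappa_0\kappa_d}.$$

It kills the multiples of $\kappa_1,\ldots,\kappa_{d-1}$, since these vanish on $C$. It kills the multiples of $\kappa_d$, since the resulting differentials are regular at each $z_j$. It kills the multiples of $\kappa_0$ by the residue theorem. It therefore suffices to show that $\lambda(h)\neq 0$ for general $\kappa_0$.

After lifting the points $z_j$ to the affine cone, we can write
$$\lambda(h)=\sum_{j=1}^{\delta}\frac{a_j}{\kappa_0(z_j)},$$
with non-zero constants $a_j$ independent of $\kappa_0$. The linear functions $\kappa_0\mapsto \kappa_0(z_j)$ are pairwise non-proportional. Hence this rational function of $\kappa_0$ has a pole along the hyperplane $\kappa_0(z_1)=0$, and it is not identically zero.
\end{proof}

\noindent \emph{Proof of Theorem \ref{main} (2).} We may assume that the field is algebraically closed. We apply Lemma \ref{residue} to $\GG$ in its Pl\"ucker embedding. Here $d+1=2n-3$ and $\omega_{\GG}(d+1)=\OO(n-3)$. Fix independent vectors $x,y\in V$. For a dense set of tuples in $(\bigwedge^2V)^{2n-3}$, the span $K$ of the tuple satisfies
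\begin{equation}\label{notin}
(x\wedge y)^{n-3}\notin K\cdot H^0(\GG,\OO(n-4)).
\end{equation}

Suppose that $W_q(V,K)=0$ for such a $K$. By (\ref{coker}) we then have
$$(x\wedge y)\cdot x^{u-1}y^{\ell-1}\in K\cdot H^0(\GG,\Sym^q\Q).$$
Applying the morphism of Lemma \ref{coefficient}, we find $(x\wedge y)^{\ell}\in K\cdot H^0(\GG,\OO(\ell-1))$. Since $\ell\leq n-3$, we may multiply by $(x\wedge y)^{n-3-\ell}$, which contradicts (\ref{notin}).

Thus $W_q(V,K)\neq 0$ for a dense set of tuples. This condition is closed, for it says that a matrix depending linearly on the tuple is not surjective. It therefore holds for all tuples, that is, for every $K$ of dimension at most $2n-3$. \hfill $\Box$

\section{The determinant of the Koszul differential}

We compute the determinant of $\Phi$ one prime at a time. The character identity (\ref{character}) used below is Jantzen's sum formula for $GL_2$, see \cite[II.8]{J}.

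\begin{proposition}\label{length}
Let $R$ be a discrete valuation ring of characteristic zero, with normalized valuation $v$ and residue field $k$. Suppose that $\kappa_1,\ldots,\kappa_{2n-3}\in \bigwedge^2V$ have no common zero on $\GG_k$. Then $\Phi(\kappa)$ is injective and its cokernel has length $v(c_n)$.
\end{proposition}

\begin{proof}
By properness the $\kappa_i$ generate $\OO(1)$ on $\GG_R$. We use the complexes $\K'$ and $\K''$ from the proof of Proposition \ref{ann}, with $F=R^{2n-3}$. Now all terms of $\K''\otimes D^r\Q$ are acyclic, so $R\Gamma(\K'\otimes D^r\Q)=0$ by (\ref{halves}). The morphism $\mu:D^r\Q\rightarrow \Sym^r\Q$ is injective and its cokernel $\mathcal T$ is killed by $N_r$. By (\ref{twoterm}), the two-term complex given by $\Phi(\kappa)$ is quasi-isomorphic to $R\Gamma(\K'\otimes \mathcal T)$.

In particular the kernel of $\Phi(\kappa)$ is a torsion submodule of a free module, hence zero. It follows that
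$$\operatorname{length}\Coker \Phi(\kappa)=\chi(\K'\otimes \mathcal T),$$
where $\chi$ is the alternating sum of the lengths of the hypercohomology modules.

The sheaf $\mathcal T$ is associated to the representation $\Coker\{D^rR^2\rightarrow \Sym^rR^2\}$ of $GL_2$. We filter it by the powers of the maximal ideal of $R$. The graded pieces are representations of $GL_2$ over $k$, and by (\ref{mu}) the sum of their characters is
\begin{equation}\label{character}
\sum_{i=0}^r v\Bigl(\binom{r}{i}\Bigr)t_1^{r-i}t_2^i=\sum_{s=1}^{\lfloor r/2\rfloor}v\Bigl(\frac{n-2-s}{s}\Bigr)\operatorname{char}\bigl(\Sym^{r-2s}k^2\otimes {\det}^{s}\bigr).
\end{equation}
To check this equality, note that $\binom{r}{s}\big/\binom{r}{s-1}=(n-2-s)/s$. The weight $t_1^{r-i}t_2^i$ occurs in the $s$-th character exactly when $s\leq \min\{i,r-i\}$, and then with multiplicity one, so its coefficient on the right telescopes.

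The class in $K_0(\GG_k)$ of the bundle associated to a representation depends only on the character. Setting $\sigma:=r-2s$, it thus remains to prove that
$$\chi\bigl(\GG_k,\K'\otimes \Sym^{\sigma}\Q(s)\bigr)=\sum_{i=0}^{n-1}(-1)^i\binom{2n-3}{i}\chi\bigl(\Sym^{\sigma}\Q(s+1-i)\bigr)$$
is equal to $e_s$. The negative twists occurring here are acyclic by Lemma \ref{coh}. Since $s+1\leq n-1$, the sum is the coefficient of $t^{s+1}$ in $(1-t)^{2n-3}H(t)$, where
$$H(t):=\sum_{d\geq 0}\chi\bigl(\Sym^{\sigma}\Q(d)\bigr)t^d=\frac{\sigma+1}{n-1}\sum_{d\geq 0}\binom{d+\sigma+n-1}{n-2}\binom{d+n-2}{n-2}t^d.$$
The last equality is Weyl's dimension formula for the weight $(\sigma+d,d,0,\ldots,0)$. It applies because Euler characteristics do not depend on the characteristic.

The series $H(t)$ is a constant multiple of ${}_2F_1(n+\sigma,n-1;\sigma+2;t)$. Euler's transformation
$${}_2F_1(a,b;c;t)=(1-t)^{c-a-b}\,{}_2F_1(c-a,c-b;c;t)$$
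gives
$$(1-t)^{2n-3}H(t)=\frac{\sigma+1}{n-1}\sum_{d\geq 0}\binom{n-3-\sigma}{d}\binom{n-1+\sigma}{d+\sigma+1}t^d.$$
For $\sigma=n-3-2s$, the coefficient of $t^{s+1}$ is $e_s$, as required.
\end{proof}

\noindent \emph{Proof of Theorem \ref{det}.} By Proposition \ref{ann}, over $\mathbb C$ the polynomial $\det \Phi$ has no zero outside the irreducible hypersurface $\Ch=0$. Hence $\det \Phi=c\cdot \Ch^{\,j}$ for some $j\geq 0$, and $c$ is a non-zero integer by Gauss's lemma. In each $\kappa_i$, the degree of $\det\Phi$ is $\operatorname{rk}S_{n-3}=\binom{2n-4}{n-3}$, and that of $\Ch$ is $\deg \GG=\frac{1}{n-1}\binom{2n-4}{n-2}$. Thus $j=n-2$, as in \cite{AFRW}.

To find $c$, we evaluate at the tuple $\kappa$ of Example \ref{standard}. In the affine space of tuples over $\ZZ$, those having a common zero on $\GG$ form the image of a vector bundle over $\GG_{\ZZ}$ under a proper map. This image is closed and irreducible. It has the same generic point as the irreducible set $\{\Ch=0\}$, so the two coincide. By Example \ref{standard} no prime divides $\Ch(\kappa)$, that is, $\Ch(\kappa)=\pm 1$. Proposition \ref{length}, applied to each localization $\ZZ_{(p)}$, now gives $|c|=|\det \Phi(\kappa)|=c_n$. \hfill $\Box$

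\begin{corollary}\label{dimension}
Assume that the ground field has characteristic $p$ with $p^2>n-3$. If $\dim K=2n-3$ and the resonance of $(V,K)$ vanishes, then $\dim W_{n-3}(V,K)$ is the exponent of $p$ in $c_n$.
\end{corollary}

\begin{proof}
We may assume that the field is algebraically closed, and we lift a basis of $K$ to a tuple $\kappa$ over the ring of Witt vectors. As $r<p^2$, Kummer's theorem shows that $p^2$ does not divide $N_r$. By Proposition \ref{ann}, the cokernel of $\Phi(\kappa)$ is killed by $p$. It therefore equals its reduction $W_{n-3}(V,K)$, and Proposition \ref{length} gives its dimension.
\end{proof}

\begin{remark}
For $(n,p)=(5,2)$, $(6,3)$, $(7,3)$, $(8,5)$, $(9,3)$ and $(9,5)$, the dimensions in Corollary \ref{dimension} are $1$, $6$, $10$, $120$, $390$ and $315$ respectively. These agree with the numbers of extra middle syzygies found experimentally by Bopp and Schreyer \cite{BS} for random canonical curves of genus $2n-3$ in characteristic $p$. This supports the analogy drawn in \cite{F} between the Chow divisor of $\GG$ and the Hurwitz divisor on $\mathcal M_{2n-3}$. We prove nothing about such curves here.
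\end{remark}

\section{The nilpotency class of metabelian quotients}

The link between Koszul modules and lower central series used in this section goes back to Massey \cite{M} and Papadima--Suciu \cite{PS1}. We spell out the integral version that we need. Our convention is $[g,h]=ghg^{-1}h^{-1}$.

\vskip 3pt
\noindent \emph{Proof of Theorem \ref{groups}.} Set $H:=\pi/\pi''$ and $m:=m(n)$. The maximum defining $m$ exists, because $m_p(n)=n-2$ for $p\geq n-2$. The graded Lie ring $\bigoplus_i\Gamma_iH/\Gamma_{i+1}H$ is generated by $V$, and its part of degree at least two is abelian. That part is therefore an $S$-module, generated by $\Gamma_2H/\Gamma_3H=\bigwedge^2V/K$. The Jacobi identity yields surjections
$$W_q(V,K)\longrightarrow \Gamma_{q+2}H/\Gamma_{q+3}H.$$

By Theorem \ref{main} (1), the finitely generated abelian group $W_{m-1}(V,K)$ vanishes modulo every prime, so it is zero. Hence $\Gamma_{m+1}H=\Gamma_{m+2}H$, and every nilpotent quotient of $H$ has class at most $m$.

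We turn to the group $\pi_n$. Let $F_n$ be the free group on $g_1,\ldots,g_n$. We regard the group ring $\Lambda:=\ZZ[t_1^{\pm 1},\ldots,t_n^{\pm 1}]$ of its abelianization as an $S$-algebra via $v_i\mapsto t_i-1$. The cellular chain complex of the universal cover of the $n$-dimensional torus is the Koszul complex over $\Lambda$ on the elements $t_i-1$. The group $F_n'/F_n''$ is its module of $1$-cycles, and $[g_i,g_j]$ corresponds to the boundary of the $2$-cell $v_i\wedge v_j$. Therefore $F_n'/F_n''\cong W(V,0)\otimes_S\Lambda$. Imposing the relations of $\pi_n$, we obtain
$$B:=\pi_n'/\pi_n''\cong W(V,K_n)\otimes_S\Lambda,$$
where $K_n$ is as in Example \ref{standard}.

The resonance of $(V,K_n)$ vanishes modulo every prime, so $W_q(V,K_n)=0$ for $q\geq m-1$ as above. Each $1+v_i$ then acts invertibly on $W(V,K_n)$, and $B\cong W(V,K_n)$. If $I\subseteq \Lambda$ is the augmentation ideal, it follows that
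$$\Gamma_{q+2}(\pi_n/\pi_n'')=I^qB\cong W_{\geq q}(V,K_n).$$
In particular the kernel of the commutator map of $\pi_n$ is $K_n$, so $\pi_n$ satisfies the hypothesis of the theorem. Furthermore, $\Gamma_{m+1}(\pi_n/\pi_n'')$ is trivial. Finally, choose a prime $p$ with $m_p(n)=m$. By Theorem \ref{main} (2), the group $W_{m-2}(V,K_n)$ is non-zero modulo $p$. Thus $\Gamma_m(\pi_n/\pi_n'')$ is non-trivial, and the class is exactly $m$. \hfill $\Box$

\end{document}
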